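\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\nb}{\nabla}
\newcommand{\vol}{\operatorname{vol}}

\title{\large\bf A SHORT PROOF OF THE REALIZATION OF ALEXANDER\\[2mm]
POLYNOMIALS BY HYPERBOLIC ARBORESCENT LINKS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
\noindent
We give a short proof of Stoimenow's theorem that, with a few exceptions
of low degree, every (monic) Alexander polynomial belongs to a (fibered)
hyperbolic arborescent link with a prescribed number of components, and to
infinitely many if that number is at least four. The bounds on volume, genus
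and unknotting number are retained. All the links come from fan-shaped plane
graphs. One list of words in a free group gives both the polynomial and the
fibering, and essential tori are excluded by a fixed point argument for
involutions of a tree.
\end{abstract}

\section{Introduction}

How much the Alexander polynomial of a link says about the geometry of its
complement can be tested by asking which links realize a given polynomial.
Stoimenow \cite{St} showed that, apart from a few polynomials of low degree,
one can ask for a great deal at once. The link can be taken arborescent and
hyperbolic, with volume bounded linearly in the degree, and with a canonical
Seifert surface of minimal genus, which is a fiber if the polynomial is monic.
With four or more components there are infinitely many such fibered links.
These are Theorems 3.1, 4.1, 5.1 and Proposition 7.1 of \cite{St}. We prove
them here in full, as Theorems \ref{T1}, \ref{T2}, \ref{T3} and Proposition
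\ref{T4}. The separate constructions of large volume knots in \cite{St} are
not our subject.

The hard part is hyperbolicity. In \cite{St} it rests on the classification
theorems of Oertel \cite{Oe} and Wu \cite{Wu}, followed for links by a long
cut-and-paste analysis and some computer checks. One may instead quote
Bonahon and Siebenmann's list of the non-hyperbolic arborescent links
\cite{BS}. That moves the work into the proof of their theorem, for which
there are the angle structures of Futer and Gu\'eritaud \cite{FG}, or Reif
Volz's study of annuli and tori in tangles \cite{RV} together with \cite{Oe}.

We use none of these results. An essential torus makes the link group, modulo
the squares of the meridians, act on a tree, and each meridian fixes exactly
one vertex. The meridians of an innermost tangle must all fix the same vertex.
This property spreads through the diagram, one twist at a time, until the
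whole group fixes a vertex, which is impossible (Proposition \ref{hyp}).

The construction becomes shorter too. A single type of graph serves for all
numbers of components. In genus zero it replaces both Gabai's classification
of fibered pretzel links \cite{Ga} and an additional series of links that was
found in \cite{St} by computation. Fibering is checked by solving a triangular
system in a free group, with no use of sutured manifolds.

Several ingredients are borrowed. For one and two components our graphs are
those of \cite{St}, up to choices of sign; there the knots are traced to
H.~Murakami, and their Seifert matrices to Tsutsumi and Yamada. Reading
Stallings' fibering criterion off a plane graph is a known technique, set out
in general by Gir\~ao and Purcell \cite{GP}. Double branched covers are the
main tool of \cite{BS}, and Lemma \ref{lift} is essentially due to Gordon and
Litherland \cite{GL}. Actions of the same group on trees occur, for another
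purpose, in \cite{BKN}, and our induction over tangle sums resembles Ozawa's
calculation of boundary slopes \cite{Oz}. The statement of Proposition
\ref{hyp} is a case of the Bonahon--Siebenmann theorem. What we add is its
fixed point proof, and the uniform choice of links.

\section{Some preliminaries}

\subsection{Diagrams and geometric invariants}

Let $\Gamma$ be a connected plane graph with an integer \emph{weight} on each
edge. The weight of a face is the sum of the weights around it, and is assumed
to be even. Replace each vertex by a disk, and each edge of weight $w$ by a
band with $|w|$ half-twists, whose crossings have the sign of $w$. This gives
an orientable surface $S(\Gamma)$. In our graphs the edges of weight $0$ form
a forest, and may be contracted. So $S(\Gamma)$ is the \emph{canonical}
surface of its boundary diagram, the one given by Seifert's algorithm. The
Seifert circles bound disjoint disks, so the diagram is \emph{special}. It is
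\emph{arborescent} if $\Gamma$ is series parallel.

A \emph{twist} of a diagram $D$ is a maximal chain of clasps, or a crossing
that lies in no clasp, and $t(D)$ is the number of twists. Call two crossings
equivalent if, up to flypes, they form a clasp with antiparallel strands. The
least number of equivalence classes in a diagram of $K$ is $t_\sim(K)$. The
crossings of one band lie in one twist and in one class.

A torus in a link exterior is \emph{essential} if it is incompressible and not
boundary parallel. The link is \emph{atoroidal} if there is no such torus.

\begin{theorem}\label{quoted}
Let $L$ be a link in $S^3$.
\begin{enumerate}
\item (Thurston \cite{Th}) If $L$ is non-split and atoroidal, and its exterior
is not Seifert fibered, then $L$ is hyperbolic.
\item (Burde--Murasugi \cite{BM}) If the exterior is Seifert fibered, then the
link group has non-trivial center. If moreover $L$ is prime, it is a union of
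fibers of a Seifert fibration of $S^3$.
\item (Lackenby, Agol--Thurston \cite{La}) If $L$ is hyperbolic and $D$ is a
diagram of $L$, then $\vol(L)\le 10V_0(t(D)-1)$, where $V_0$ is the volume of
the regular ideal tetrahedron.
\end{enumerate}
\end{theorem}

\subsection{Tangles and double branched covers}

A \emph{tangle} is a ball containing two proper arcs and possibly some circles.
A \emph{sum} $Y+Y'$ is formed by gluing two tangles along a disk $\delta$ that
contains two endpoints of each. In the double branched cover, $\delta$ lifts
to an annulus. The cover of a rational tangle is a solid torus, and the number
of times the annulus winds around it is the \emph{denominator} of the tangle
in that sum. It is the denominator of Conway's fraction; see
\cite[Chapter 12]{BZ}. For the closure of $Y_1+Y_2+Y_3$, the three balls fill
$S^3$ and meet in three disks with a common boundary circle.

A subgraph of $\Gamma$ with two terminals gives a tangle, and series and
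parallel connections give sums. Adding an edge in series, or an edge of weight
$\pm1$ in parallel, only twists two ends of a tangle, and does not change its
homeomorphism type. Applied to a single edge, these moves produce rational
tangles. Conway's fraction of such a tangle is, up to sign, the reciprocal of
its \emph{resistance}, calculated as for an electrical network in which an
edge of weight $w$ has resistance $w$. So the resistance determines the
tangle, and a tangle of resistance $p/q$, in lowest terms, has denominator
$|p|$ in a parallel connection.

\subsection{The Conway polynomial and fibering}

If $V$ is a Seifert matrix of $L$ and $z=t^{1/2}-t^{-1/2}$, the Conway and
Alexander polynomials are
\[
\nb(z)=\Delta(t)=\det(t^{-1/2}V-t^{1/2}V^T).
\]
A polynomial is \emph{admissible} for $n$ components if it lies in
$1+z^2\bZ[z^2]$ (for $n=1$), or is a non-zero element of $z^{n-1}\bZ[z^2]$
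(for $n\ge2$). It is \emph{monic} if its leading coefficient is $\pm1$. We write
\[
d=\deg\nb=2\max\deg\Delta=2g+n-1 .
\]
For even $n$, taking the mirror image changes the sign of $\nb$.

\begin{defi}
An $n$-component link $L$ \emph{realizes $\nb$ canonically} if $\nb_L=\nb$,
the link has a special arborescent diagram whose canonical surface $S$ is
connected of genus $g$, and $S$ is a fiber surface in case $\nb$ is monic.
\end{defi}

Every Seifert surface of $L$ has $1-\chi\ge d$, with equality for $S$. So $S$
has minimal genus.

By Stallings' criterion (\cite{Sta}; see \cite[Theorem 4.1]{GP}), a connected
Seifert surface $S$ is a fiber if pushing off to the positive side induces an
isomorphism $\pi_1(S)\to\pi_1(S^3\setminus S)$. For $S=S(\Gamma)$ both groups
are free of the same finite rank, so it is enough that the map be onto.

The second group has a generator $x_F$ for each bounded face $F$; for the
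unbounded face put $x_F=1$. A path records $x_F$ when it passes down through
$F$, and $x_F^{-1}$ when it passes up. Mark a disk of $S$ by $+$ or $-$
according as its positive side faces up or down. Now follow a band with $F$ on
its left and $F'$ on its right. Along a positive half-twist the push-off
passes down through $F$ or up through $F'$, and along a negative one the two
faces change roles. So a band of weight $w$, entered from a $+$ disk, records
\begin{equation}\label{band}
(x_Fx_{F'}^{-1})^j\quad\text{if }w=2j,\qquad\quad
(x_Fx_{F'}^{-1})^jx_F\quad\text{if }w=2j+1 .
\end{equation}
If it is entered from a $-$ disk, interchange the letters $x_F$ and $x_{F'}^{-1}$.

Let $w_F$ be the word of a loop that runs once clockwise around $F$. The
exponent sum of $x_{F'}$ in $w_F$ is the linking number of the pushed-off loop
with the boundary of $F'$, so it is the entry $V_{FF'}$ of a Seifert matrix.
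By \eqref{band}, a face of weight $2a$ has $V_{FF}=-a$. If $F$ and $F'$ share
just one edge, of weight $w$, then $V_{FF'}$ and $V_{F'F}$ are
$\lfloor w/2\rfloor$ and $\lceil w/2\rceil$ in some order. Non-adjacent faces
give $0$.

Suppose that the bounded faces, joined across their common edges, form a tree.
Then the only permutations that contribute to the determinant are products of
disjoint transpositions of adjacent faces. Hence \emph{$\nb$ is a sum over the
matchings of this tree}, each term being the product of the factors
\begin{equation}\label{match}
\begin{array}{cl}
az & \text{for an unmatched face of weight $2a$,}\\
1 & \text{for a pair matched across an edge of weight $\pm1$,}\\
-z^2 & \text{for a pair matched across an edge of weight $\pm2$.}
\end{array}
\end{equation}

\section{Fan surfaces}

Take a vertex $h$, joined by $N$ \emph{spokes} to vertices $v_1,\dots,v_N$, in
order from left to right. Add a \emph{rim}, a path $h,v_1,\dots,v_N$ of $N$
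further edges. Name the $N$ bounded faces $A_1,Z_1,A_2,Z_2,\dots$ from the
left. The graph is an \emph{odd fan} if $N=2m-1$, and an \emph{even fan} if
$N=2m$.

We allow a chain of bigons to be inserted between $h$ and the rim edge of
$A_1$. A bigon $(p,q)$ has weight $p$ on its outer edge, and $q$ on the edge
it shares with $A_1$. We insert either $k\le2$ bigons $(4,-2)$, with $k\le1$
in an odd fan, or a single bigon $(e,e)$ with $e=\pm1$. The bigons and the rim
edge of $A_1$ make up the \emph{head} of the fan.

The spoke to the right of $A_i$ has weight $2$. The spoke to the right of
$Z_i$ has weight $-2$ for $i\le r$, and $-1$ for $i>r$. Here $0\le r\le m-1$
in an odd fan, and $r=m$ in an even fan. The bigon $(e,e)$ is used only in odd
fans with $r=0$. Finally, the rim weights are fixed by requiring that
\[
Z_i\text{ has weight }0,\qquad A_i\text{ has weight }2a_i ,
\]
for given integers $a_1,\dots,a_m$. See Figure \ref{fan}. Fans are series
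parallel.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.1,font=\small]
\coordinate (h) at (0,0);
\draw (180:3) arc (180:30:3);
\foreach \a/\w in {150/2,120/-2,90/2,60/-1,30/2}
 {\draw (h)--(\a:3); \fill (\a:3) circle (1.7pt);
  \node[fill=white,inner sep=1pt] at (\a:1.55) {$\w$};}
\draw (h) .. controls (-1,0.25) and (-2,0.25) .. (-3,0);
\node[fill=white,inner sep=1pt] at (-1.8,0.18) {$-2$};
\draw (h) .. controls (-1,-0.8) and (-2,-0.8) .. (-3,0);
\node at (-1.5,-0.82) {$4$};
\fill (h) circle (1.7pt); \fill (-3,0) circle (1.7pt);
\node at (0.25,-0.2) {$h$};
\foreach \a/\f/\w in {163/A_1/2a_1,135/Z_1/0,105/A_2/2a_2,75/Z_2/-1,45/A_3/2a_3-1}
 {\node at (\a:2.45) {$\f$}; \node at (\a:3.45) {$\w$};}
\end{tikzpicture}
\caption{The odd fan with $m=3$ and $r=k=1$. Its link has five components.}
\label{fan}
\end{figure}

\begin{lemma}\label{poly}
Let $S$ be the surface of a fan, $g$ its genus, and $n$ the number of its
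boundary components. For an odd fan with the bigon $(e,e)$,
\begin{equation}\label{pk}
n=1,\qquad g=m,\qquad \nb=1-e\sum_{j=1}^m a_j(-z^2)^j .
\end{equation}
For the other odd fans, $n=2r+2+k$, $g=m-1-r$, and
\begin{equation}\label{pl}
\nb=(-1)^rz^{n-1}\Bigl(a_1+\dots+a_{r+1}-k+\sum_{j=1}^g a_{r+1+j}(-z^2)^j\Bigr).
\end{equation}
For an even fan, whatever the $a_i$,
\begin{equation}\label{p0}
n=2m+k+1,\qquad g=0,\qquad \nb=(-1)^mz^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $V-V^T$ has rank $2g$. Its non-zero entries come from the pairs of
bounded faces separated by an edge of weight $\pm1$, and these pairs are
disjoint. So $g$ is their number. The number of bounded faces is $2g+n-1$,
which gives $n$.

In \eqref{match} only matchings that cover every $Z_i$ count. In an even fan
this forces $Z_i$ to be matched with $A_i$ for all $i$. Each bigon then
contributes $z$, and we get \eqref{p0}.

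In an odd fan the $Z_i$ leave over exactly one $A_j$. They are matched to the
left for $i<j$ and to the right for $i\ge j$. With no bigon the sum is therefore
\[
P=z\sum_{j=1}^m a_j(-z^2)^{\max(j-1,\,r)} .
\]
A bigon is either unmatched, or matched with $A_1$, in which case every $Z_i$
is matched to the right. This gives $zP+(-z^2)^{r+1}$ for $(4,-2)$, and
$ezP+1$ for $(e,e)$.
\end{proof}

\begin{lemma}\label{fib}
The surface of an even fan is a fiber. So is the surface of an odd fan with
$a_m=\pm1$, provided that $r\le m-2$, or that $m=1$ and the head contains the
bigon $(-1,-1)$.
\end{lemma}

\begin{proof}
Let $x_i$, $y_i$ and $u$ be the generators for $A_i$, $Z_i$ and a bigon. Put
$y_m=1$ in an odd fan, and $x_{m+1}=1$ in an even fan. Base all loops at $h$,
which we take to be a $+$ disk. By \eqref{band}, spokes of weight $2$, $-2$
and $-1$, read from $h$, record $x_iy_i^{-1}$, $x_{i+1}y_i^{-1}$ and $x_{i+1}$.
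The rim edge of $Z_i$ has weight $0$ if $i\le r$ and $-1$ otherwise, and
records $1$ or $y_i$ accordingly. The rim edge of $A_i$ records a power of
$x_i$. Thus
\[
w_{Z_i}=x_ix_{i+1}^{-1},\qquad w_{A_i}=c_i\,y_i\,x_i^{-1},
\]
where $c_i$ is a word in $x_i$ and $y_{i-1}$, or, for $i=1$, in $x_1$ and the
generators of the bigons. The bigons $(4,-2)$, $(1,1)$ and $(-1,-1)$ have the words
\[
u^{-1}x_1^{-1},\qquad u^{-1},\qquad ux_1^{-1}.
\]
The word of a second bigon is conjugated by a power of the generator of the first.

Let $J$ be the subgroup generated by all these words. It contains $x_m$.
Indeed, in an even fan $w_{Z_m}=x_m$. In the odd fans considered, the loop
around $A_m$ begins with an edge of weight $-1$, so $w_{A_m}$ is a power of
$x_m$, necessarily $x_m^{-a_m}$. Now the words $w_{Z_i}$ put every $x_i$ in
$J$. Next the bigons put their generators in $J$. Lastly the words $w_{A_i}$
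give $y_1,y_2,\dots$ in turn. So $J$ is the whole group.
\end{proof}

\section{Hyperbolicity}

Let $\Sigma$ be the double cover of $S^3$ branched over $L$. We use the basic
facts on Seifert manifolds \cite{Ha} and on amalgams \cite{Se}, and two
classical theorems on involutions. By Waldhausen \cite{Wa}, $\Sigma=S^3$ only
for the unknot. By the equivariant loop theorem \cite{MY}, if a compact
3-manifold with an involution has compressible boundary, then some compressing
disk is either invariant or disjoint from its image.

\begin{lemma}\label{lift}
If $\Sigma$ is irreducible, then $L$ is non-split and prime, and an essential
torus in its exterior lifts to incompressible tori in $\Sigma$.
\end{lemma}

\begin{proof}
A splitting sphere would lift to non-separating spheres. A sphere meeting $L$
twice lifts to a sphere, which bounds a ball. By Waldhausen's theorem the side
covered by that ball contains just an unknotted arc of $L$. So $L$ is prime.

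Let $T$ be an essential torus, with sides $W$ and $W'$ in $S^3$, and suppose
that its preimage compresses in the cover of $W$. An equivariant compressing
disk projects to a compressing disk $E\subset W$ for $T$ that meets $L$ at most
once. As $T$ is essential, $E$ meets $L$ exactly once. Compressing $T$ along $E$
gives a sphere that meets $L$ twice, and so bounds a ball containing just an
unknotted arc of $L$. If the ball lies in $W$, then $W$ is a tubular
neighborhood of a component of $L$. Otherwise $W'$ is the exterior of the arc
in the ball, a solid torus disjoint from $L$. Either way $T$ is not essential.
\end{proof}

\begin{lemma}\label{small}
Let $L$ be the closure of a sum of three rational tangles with denominators
$q_1,q_2,q_3\ge2$. Then $L$ is non-split and prime, and $\Sigma$ is not a lens
space. If $\sum1/q_i\ne1$, then $L$ is atoroidal.
\end{lemma}

\begin{proof}
The manifold $\Sigma$ is Seifert fibered over a sphere with three cone points,
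of orders $q_i$. So it is irreducible and not a lens space. It has no vertical
incompressible torus, and a horizontal torus forces $\sum 1/q_i=1$. Apply Lemma
\ref{lift}.
\end{proof}

\begin{defi}
The \emph{rigid} tangles are those obtained, up to homeomorphism, by the
following rules. Here $R$ and $R'$ are rational tangles of denominator at least $2$.
\begin{enumerate}
\item[(R1)] $R+R'$ is rigid if the denominators are not both $2$.
\item[(R2)] $Y+R$ is rigid if $Y$ is.
\item[(R3)] $Y+Y'$ is rigid if $Y$ and $Y'$ are.
\end{enumerate}
\end{defi}

\begin{prop}\label{hyp}
Let $Y$ be rigid, and let $R,R'$ be rational tangles of denominator at least
$2$. Then the closure $L$ of $Y+R+R'$ is hyperbolic.
\end{prop}

\begin{proof}
\emph{The double cover.} The boundary spheres of the rigid tangles that occur
in building $Y$ lift to tori, which cut $\Sigma$ into Seifert pieces. The base
is a disk with two cone points for each use of (R1), and for the complement of
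$Y$. It is an annulus with one cone point for (R2), and a pair of pants for
(R3). All these pieces are irreducible with incompressible boundary. So
$\Sigma$ is irreducible, and the tori and the pieces are $\pi_1$-injective. In
particular Lemma \ref{lift} applies. Note that the group of a piece coming from
(R1) is not solvable, since it maps onto $\bZ_q*\bZ_{q'}$ with $q\ge2$, $q'\ge3$.

\emph{The tree.} Suppose that $T$ is an essential torus. Let $G$ be the group
of $L$ modulo the squares of the meridians. It contains $\pi_1(\Sigma)$ with
index two, and the meridians have order two in $G$. By Lemma \ref{lift} a
subgroup of finite index in $\pi_1(T)=\bZ^2$ injects into $G$, and hence all of
$\pi_1(T)$ does. Van Kampen's theorem gives
\[
G=G_1*_{\bZ^2}G_2 ,
\]
with one factor for each side of $T$. Neither factor is $\bZ^2$: a side that
meets $L$ contributes an element of order two, and a side that does not has
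first homology $\bZ$. So $G$ acts on the Bass--Serre tree with edge stabilizers
$\bZ^2$, without inversions, and without a common fixed vertex.

An involution $\mu\in G$ fixes a vertex but no edge. So it fixes \emph{exactly
one} vertex $v(\mu)$. If $v(\mu)\ne v(\nu)$, the images of the segment
$[v(\mu),v(\nu)]$ under $\langle\mu,\nu\rangle$ form a line. On this line $\mu$
and $\nu$ are reflections, and it is the axis of the translation $\mu\nu$.

\emph{Rational tangles.} By the group of a tangle in $(S^3,L)$ we mean the
image in $G$ of the fundamental group of its complement in its ball. Whether it
fixes a vertex does not depend on the base point. Consider a rational summand
of denominator $q\ge1$. Put the base point in its gluing disk $\delta$, and let
$\mu,\nu$ be the two meridians in $\delta$, so that $\partial\delta$ represents
$\mu\nu$. The group of the summand is generated by two meridians $\alpha,\beta$,
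where $\alpha\beta$ is the core of the covering solid torus. Thus
\[
\mu\nu=(\alpha\beta)^{\pm q}.
\]
If $v(\alpha)=v(\beta)$, the group fixes that vertex, and so $v(\mu)=v(\nu)$.
If not, the group preserves the axis of $\alpha\beta$. This is then also the
axis of $\mu\nu$, and so $v(\mu)\ne v(\nu)$. We have shown:
\begin{itemize}
\item[$(*)$] if $v(\mu)=v(\nu)$, the group of the rational summand fixes this
vertex; otherwise it preserves the axis of $\mu\nu$.
\end{itemize}

\emph{The group of a rigid tangle fixes a vertex.} The group of a sum is
generated by the groups of the summands, both of which contain $\mu$ and $\nu$.
For (R1), suppose that $v(\mu)\ne v(\nu)$. By $(*)$ the group of the sum
preserves a line. It acts on the line through a subgroup of the infinite
dihedral group, with kernel inside $\bZ^2$, so it is solvable. But it contains
the non-solvable group of a Seifert piece. Hence $v(\mu)=v(\nu)$, and by $(*)$
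both summands fix this vertex. For (R2), the vertex fixed by the group of the
rigid summand must be $v(\mu)=v(\nu)$, and $(*)$ applies again. For (R3), both
groups fix $v(\mu)$.

So the group of $Y$ fixes a vertex. Put the base point on the circle common to
$Y$, $R$ and $R'$. Each of $R$ and $R'$ shares a disk with $Y$, so by $(*)$
their groups fix the same vertex. The three groups generate $G$, and we have a
contradiction. Thus $L$ is atoroidal.

\emph{Seifert fibrations.} The four-punctured sphere that bounds $Y$ is
incompressible in the complement of $L$. Indeed, a curve around one puncture is
a meridian, and a curve around two lifts to an essential curve on an
incompressible torus in $\Sigma$. So the link group is an amalgam over a free
group of rank three. This subgroup is proper in both factors, because the
meridians at the two ends of a string are independent in the homology of the
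punctured sphere, but not in that of the tangle complement. The center of such
an amalgam lies in the amalgamated subgroup, and so is trivial. Theorem
\ref{quoted} finishes the proof.
\end{proof}

We apply this to fans. In an odd fan with $r\le m-2$ and $a_m\ne0$, the last two
spokes and the last two rim edges form a rational tangle, the \emph{tail}. It
consists of an edge of weight $2a_m+1$, with $-1$ added in parallel and then
$-1$ in series. Its resistance is
\begin{equation}\label{tail}
-2-\frac1{2a_m},\qquad\text{so its denominator is }\ |4a_m+1|\ge3 .
\end{equation}

\begin{lemma}\label{fanhyp}
The link of a fan is hyperbolic in the following cases.
\begin{enumerate}
\item The fan is odd, $r\le m-2$ and $a_m\ne0$; and either $k=1$, or $m\ge3$
and the head is a rational tangle of denominator at least $2$.
\item The fan is even; and either $k\ge1$, or $m\ge2$ and the head is a single
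edge of weight at least $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case 1, the tail and the spoke of weight $2$ next to it form a rigid tangle,
by (R1). Add the further edges from right to left. Rim edges and spokes of
weight $-1$ do not change the homeomorphism type, and spokes of weight $\pm2$
are covered by (R2). Stop when only the two edges of the bigon are left, if
$k=1$, or only the first spoke and the head, otherwise. These are the tangles
$R$ and $R'$ of Proposition \ref{hyp}.

In case 2, go from left to right. If $k\ge1$, the head is rigid by (R1) and
(R3). If $k=0$, the head together with the first spoke is rigid by (R1). Stop
before the last two spokes. The last rim edge has weight $0$, so these spokes
are $R$ and $R'$.
\end{proof}

\section{Small volume knots}

\begin{theorem}\label{T1}
Every admissible knot polynomial $\nb$, of degree $2g$, is realized canonically
by a knot $K$ of unknotting number at most one, with $t_\sim(K)\le4g-1$ if $g>0$.
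Unless $\nb$ is $1$ or $1+z^2$, the knot is hyperbolic and
\[
\vol(K)\le10V_0(4g-3).
\]
\end{theorem}

\begin{proof}
For $g=0$ take the unknot. Otherwise take the odd fan with $m=g$ and the bigon
$(e,e)$, and solve \eqref{pk} for the $a_j$. We choose $e=-1$, unless $m\ge2$
and this gives $a_1=1$; then we choose $e=1$, so that $a_1=-1$. By Lemmas
\ref{poly} and \ref{fib} the knot realizes $\nb$ canonically.

Change one crossing in the bigon. Its two edges then cancel, and the rim edge of
$A_1$ is left with a free end and untwists. If $m>1$, the first spoke and the rim
edge of $Z_1$ now merge into an edge of weight $2-1=1$. This cancels the parallel
spoke of weight $-1$, and frees the rim edge of $A_2$. Continuing in this way, we
reach the unknot.

The fan has $4g$ edges, and the last spoke merges with the last rim edge. So
$t_\sim(K)\le4g-1$. The bigon lies in a single twist, so $t(D)\le4g-2$, which
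gives the volume bound once $K$ is known to be hyperbolic.

The head is rational, of resistance $(4a_1-4-e)/2$. For $m\ge2$ our choice of $e$
makes its denominator an odd number $q\ge3$. If $m\ge3$, use Lemma \ref{fanhyp}.
If $m=2$, Lemma \ref{small} applies with the denominators $q$, $2$, $|4a_2+1|$.
Two of them are odd, so their reciprocals do not sum to $1$, and $K$ is
atoroidal. It is not a torus knot, because the only ones of genus two are
$T(2,\pm5)$, whose double covers are lens spaces. If $m=1$, then $K$ is rational
and $\Sigma$ is a lens space, so $K$ is prime and atoroidal by Lemma \ref{lift}.
The only torus knots of genus one are the trefoils, with $\nb=1+z^2$.
\end{proof}

\section{Two component links}

\begin{theorem}\label{T2}
Every polynomial $\nb$ that is admissible for two components is realized
canonically by a link $L$. If $d>1$, then $L$ is hyperbolic and
\[
\vol(L)\le20V_0(d-1).
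\]
\end{theorem}

\begin{proof}
For $d=1$ take the boundary of an unknotted twisted annulus. Otherwise take the
odd fan with no bigon, $r=0$ and $m=g+1\ge2$, and solve \eqref{pl} for the $a_j$.
We may replace $\nb$ by $-\nb$ and take the mirror image at the end. Choose the
sign that makes $a_m>0$, unless it gives $a_1=1$; in that case choose the other.
Thus
\begin{equation}\label{sign}
a_1\ne1,\qquad\text{and}\qquad a_m>0\ \text{ or }\ a_1=-1 .
\end{equation}
The link realizes $\nb$ canonically by Lemmas \ref{poly} and \ref{fib}. The fan
has $2d$ edges, of which the last two merge, so $t(D)\le2d-1$. It remains to
prove hyperbolicity.

The head is an edge of weight $2a_1-2\ne0$. For $m\ge3$ use Lemma \ref{fanhyp}.
For $m=2$, Lemma \ref{small} applies with the denominators $|2a_1-2|$, $2$,
$|4a_2+1|$. As the last is odd, the reciprocals sum to $1$ only for $(6,2,3)$.
But then $a_2=-1$ and $a_1\ne-1$, against \eqref{sign}. So $L$ is prime and atoroidal.

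One component $O$ of $L$ runs around $A_1$, and has linking number $a_1$ with the
other component $K$. Deleting $O$ amounts to contracting the face $A_1$ to a
point. What is left is three parallel edges of weights $-1,-1,2a_2+1$, so
$\nb_K=1-a_2z^2$ by \eqref{pk}. If $O$ and $K$ were fibers of a Seifert fibration
of $S^3$, then $K$ would be a trefoil. Thus $a_2=-1$, and $a_1=-1$ by
\eqref{sign}. But a trefoil fiber has linking number $\pm2$, $\pm3$ or $\pm6$
with every other fiber. So $L$ is hyperbolic.
\end{proof}

\section{Links of more components}

\begin{theorem}\label{T3}
Let $\nb$ be admissible for $n\ge3$ components. If $g=0$, assume that $\nb$ is
monic and $\nb\ne z^2$. Then $\nb$ is realized canonically by a prime link $L$.
Unless $\nb=-z^2$, the link is hyperbolic and
\[
\vol(L)\le10V_0\cdot\begin{cases}2d-n&\text{if }g>0,\\ n&\text{if }g=0.\end{cases}
\]
\end{theorem}

\begin{proof}
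Let $g>0$. Write $n=2r+2+k$ with $k\in\{0,1\}$, and take the odd fan with
$m=r+1+g$. Put $a_2=\dots=a_{r+1}=0$, and solve \eqref{pl} for the other $a_j$.
If $k=0$, then $n$ is even, so by passing to the mirror image we may assume
$a_1\ne1$; also $r\ge1$, so $m\ge3$. Lemmas \ref{poly}, \ref{fib} and
\ref{fanhyp} show that the link realizes $\nb$ canonically and is hyperbolic.

Among the $2d$ edges, the $2r$ rim edges of $Z_1,A_2,\dots,Z_r,A_{r+1}$ have
weight $0$. By \eqref{tail}, the four edges of the tail can be redrawn as two
twists, of $2$ and $2|a_m|$ crossings. So $L$ has a diagram with at most
$2d-2r-2\le2d-n+1$ twists.

Let $g=0$. Take an even fan with $a_2=\dots=a_m=0$. Give the rim edge of $A_1$
the weight $4$ if $k=0$, and $0$ otherwise. For even $n$ take $k=1$; by
\eqref{p0} this link and its mirror image have the two polynomials $\pm z^{n-1}$.
For odd $n$, the choices $k=0$ and $k=2$ give the two signs. The second choice is
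unavailable only for $n=3$, where the first gives $-z^2$. All these surfaces are
fibers by Lemma \ref{fib}. For $n=3$ the link is the $(4,2,-2)$-pretzel link,
which is prime by Lemma \ref{small}. For $n\ge4$ it is hyperbolic by Lemma
\ref{fanhyp}. The number of edges of non-zero weight is $n$ if $k=0$, and
$n-1+k\le n+1$ otherwise.
\end{proof}

\begin{rem}\label{rest}
It is remarked in \cite{St} that, when fibering is not required, the remaining
polynomials $cz^{n-1}$, $c\ne0$, can be treated as well. Here are hyperbolic
examples, again with planar canonical surfaces.

For $n\ge4$ take the odd fan with $r=m-1$, choose $a_m$ large and
$a_2=\dots=a_{m-1}=0$, and solve \eqref{pl} for $a_1$. The merged last edge, of
weight $2a_m+2$, and the adjacent spoke of weight $-2$ form a rigid tangle. The
proof of case 1 of Lemma \ref{fanhyp} applies from there on.

For $n=3$ take three parallel edges of weights $2p$, $2-2p$, $2s$, with $p$ large
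and $s=c+p(p-1)$. The $2\times2$ Seifert matrix gives $\nb=cz^2$, and the link is
prime and atoroidal by Lemma \ref{small}. Its linking numbers $p$, $1-p$, $s$
have distinct absolute values greater than $1$. This is impossible for three
fibers of a Seifert fibration of $S^3$. For either two of them are regular, and
link the third equally up to sign, or two are exceptional, and form a Hopf link.
\end{rem}

\section{Infinite families of links}

\begin{prop}\label{T4}
For $n\ge4$, every monic admissible polynomial is realized canonically by
infinitely many hyperbolic links. In particular, these links are arborescent and
have canonical fiber surfaces.
\end{prop}

\begin{proof}
Start with the fan used for Theorem \ref{T3}. If $g>0$, then $r\ge1$ and $m\ge3$;
replace $(a_1,a_2)$ by $(a_1+j,a_2-j)$. If $g=0$, replace $a_1$ by $a_1+j$. The
polynomial is unchanged by Lemma \ref{poly}, and Lemmas \ref{fib} and
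\ref{fanhyp} apply for all large $j$. Every edge around $A_1$ has even weight, so
one component of the link runs around $A_1$. Its linking number with the rest of
the link is half the weight of that face, namely $a_1+j$. These numbers are
unbounded, so infinitely many of the links are distinct.
\end{proof}

\section{Result summary}

The table lists the fans used for the hyperbolic links of Theorems \ref{T1},
\ref{T2} and \ref{T3}, with the bound on the number of twists from which each
volume estimate follows.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
components & genus & fan & bigons & twists at most\\
\hline
$n=1$ & $g>0$ & odd & one $(e,e)$ & $4g-2$\\
$n\ge2$ even & $g>0$ & odd & none & $2d-n+1$\\
$n\ge3$ odd & $g>0$ & odd & one $(4,-2)$ & $2d-n+1$\\
$n\ge4$ even & $g=0$ & even & one $(4,-2)$ & $n$\\
$n\ge5$ odd & $g=0$ & even & none or two $(4,-2)$ & $n+1$\\
\hline
\end{tabular}
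\end{center}

\end{document}
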